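\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\E}{\mathbb E}
\DeclareMathOperator{\Tr}{Tr}
\def\R{\mathbb R}\def\Q{\mathbb Q}\def\Z{\mathbb Z}
\def\C{\mathbb C}\def\F{\mathbb F}\def\T{\mathbb T}
\def\eps{\varepsilon}

\title{Small uniform sets in transitive permutation groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A set of permutations of $n$ points is uniform if it sends each point to each point equally often. Kuperberg, Lovett and Peled conjectured that every transitive group contains a uniform set of size polynomial in $n$. We show that this is true when $n$ is a prime power, that it is false in general, and that the size needed in the worst case is $\exp((\log n)^{2+o(1)})$. The upper bounds come from an existence theorem for designs in finite homogeneous spaces which needs no decoding hypothesis. Its proof is Fourier analytic. It takes Konyagin's argument, in the form used by He, Pham and Xu for random polynomials over finite fields, and replaces the shift on sequences by the action of an arbitrary finite group.
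\end{abstract}
\maketitle

\section{Introduction}
Let $G$ be a finite group acting transitively on a set $X$ of $n\geq2$ points. Call a nonempty subset $T\subseteq G$ \emph{uniform} if
\[
|\{g\in T: gx=y\}|=|T|/n\qquad\text{for all }x,y\in X,
\]
and write $\mu(G,X)$ for the least size of a uniform subset. The whole group is uniform, but it may have $n!$ elements. Uniform sets of size $n$ are the sharply transitive sets. For $S_m$ acting on $s$-tuples of distinct points, uniform sets are the $s$-wise independent families of permutations.

In this paper we determine how large $\mu(G,X)$ can be. Kuperberg, Lovett and Peled \cite{KLP12} conjectured a polynomial bound in $n$. We prove such a bound when $n$ is a prime power, and we show that the largest value over all actions on at most $n$ points is $\exp((\log n)^{2+o(1)})$. In particular, the conjecture is false.

For the upper bounds we study a random subset through its Fourier coefficients. Our tool is an argument of Konyagin \cite{K92}, which He, Pham and Xu \cite{HPX23} extended in order to control a random polynomial and its derivatives at several points of a finite field. They apply it to linear recurrence sequences, where the only symmetry is the shift. We show that it works for every transitive action.

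\subsection{Designs under a decoding hypothesis}\label{sec: designs}
Let $G$ act transitively on a finite set $B$, and let $V\subseteq\Q^B$ be a $G$-invariant subspace of dimension $d$ containing the constants. Write $\overline f$ for the mean of a function $f$ on $B$. A \emph{signed design} for $V$ is a function $t:B\to\Z$ such that $\eps(t):=\sum_b t(b)$ is nonzero and
\[
\sum_{b\in B}t(b)f(b)=\eps(t)\overline f\qquad\text{for all }f\in V.
\]
A \emph{design} is a subset of $B$ whose indicator function is a signed design. Block designs and orthogonal arrays are examples. So are uniform sets, with $B=G$ and with $V$ spanned by the functions $g\mapsto 1_{gx=y}$.

Let $c(V)$ be the least positive integer $N$ such that $N\overline z\in\Z$ for all integer-valued $z\in V$. It divides the size of every design, and in particular it divides $|B|$. The basic existence result is the following, which we state with a simplified bound.

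\begin{theorem}[\cite{KLP17}]\label{thm: KLP}
Suppose that $V$ is spanned by integer-valued functions bounded by $c_2$ in absolute value, and that $V^\perp$ is spanned by integer vectors of $\ell^1$ norm at most $c_3$. If $c(V)\mid N$ and $\min(N,|B|-N)\geq(2c_2c_3d)^C$, where $C$ is an absolute constant, then $V$ has a design of size $N$.
\end{theorem}

We call the assumption on $V^\perp$ the \emph{decoding hypothesis}. It has to be verified separately in each application. The first version of the theorem \cite{KLP12} has an ``isolation'' condition in its place. Its authors asked whether such a condition is needed at all, and proposed the following test case.

\begin{conjecture}[\cite{KLP12}]\label{conj: KLP}
There is an absolute constant $C$ such that $\mu(G,X)\leq n^C$ for every transitive action on $n$ points.
\end{conjecture}

They proved this for $S_m$ acting on tuples. We know of no earlier subexponential bound valid for all transitive groups.

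\subsection{Main results}
The most precise statements need some notation and appear in Section \ref{sec: main}. Here we give their consequences. Let $\mu(n)$ be the maximum of $\mu(G,X)$ over all transitive actions with $|X|\leq n$.

\begin{corollary}\label{cor: growth}
There is an absolute constant $C$ such that, for all large $n$,
\[
\exp\left(\frac{(\log n)^2}{(\log\log n)^3}\right)\leq\mu(n)\leq\exp\left(C(\log n)^2\right).
\]
\end{corollary}

The conjecture can fail only when many primes are involved. Write $\omega(m)$ for the number of distinct primes dividing $m$.

\begin{corollary}\label{cor: few primes}
If $n$ is a prime power, then $\mu(G,X)=O(n^{12}\log^6n)$ for every transitive action on $n$ points. For arbitrary $n$ we have $\mu(G,X)\leq n^{C\omega(|G|)}$, and $\mu(G,X)\leq n^{C\omega(n)}$ if $G$ is solvable.
\end{corollary}

The upper bounds above are instances of a statement which assumes nothing about $V$ beyond its symmetry.

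\begin{corollary}\label{cor: general}
Let $B$, $V$ and $d$ be as in Section \ref{sec: designs}.
\begin{enumerate}
\item $V$ has a design of size at most $(2d)^{C\omega(|B|)}$.
\item If $V$ has a signed design $t$, then it has a design of size $O\big((\|t\|_1+d^2\log 2d)^6\big)$.
\end{enumerate}
\end{corollary}

\begin{remark}
One cannot simply delete the decoding hypothesis from Theorem \ref{thm: KLP}. Section \ref{sec: examples} gives spaces with $c(V)=c_2=1$ in which every design has size at least $\exp(cd^{1/4})$. Theorem \ref{thm: existence} shows what should be done instead: $c(V)$ must be replaced by the same invariant of a slightly larger space.
\end{remark}

\begin{remark}
The classification of finite simple groups is used only for the upper bound in Corollary \ref{cor: growth}. Theorem \ref{thm: KLP} is not used in any proof.
\end{remark}

\subsection{Further questions}
The groups giving our lower bound are imprimitive, and they have large alternating composition factors.

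\begin{question}
Does Conjecture \ref{conj: KLP} hold for primitive groups? Does it hold for solvable groups?
\end{question}

The powers of $\log\log n$ in Corollary \ref{cor: growth} remain to be determined. We have not tried to optimize the exponent $6$ in Corollary \ref{cor: general}, and our proof gives no efficient way to find a design.

\subsection{Proof idea}
Choose $T\subseteq B$ by including each point independently. The Fourier coefficient of the random functional $f\mapsto\sum_{b\in T}f(b)$ at a frequency $\theta\in V\otimes\R$ is a product over $B$. It is tiny unless $\theta$ is close to an integer-valued function. The difficulty is that this function need not belong to $V$, and the decoding hypothesis serves to rule that out.

The same difficulty arises in \cite[Section 4]{HPX23}, where the frequency is a linear recurrence sequence modulo a prime. There, the pigeonhole principle supplies a relation with coefficients in $\{0,\pm1\}$. Because this relation is short, integrality turns it and its shifts into exact relations. An exceptional frequency is thereby confined to a shift-invariant space of small dimension, which is then identified using Dobrowolski's bound on Mahler measure.

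We follow the same steps with $G$ in place of the shift. The relations of length at most $k$ cut out an invariant space $V_k\supseteq V$. The pigeonhole principle shows that $\dim V_k<k$ once $k$ exceeds a small power of $d$, and every exceptional frequency is close to an integer-valued function in $V_k$. In our setting these frequencies cannot be excluded. We therefore make them part of the problem and look for a design for $V_k$, for which a local limit theorem does hold.

The price is that $c(V)$ is replaced by $c(V_k)$, while all we know about $V_k$ is that it is invariant and has small dimension. The following proposition takes over the role of Dobrowolski's bound.

\begin{proposition}\label{prop: divisibility}
Let a finite group $G$ act transitively on $B$, and let $W\subseteq\Q^B$ be a nonzero invariant subspace. Then every prime power dividing $c(W)$ is at most $\dim W$.
\end{proposition}

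The example $W=\Q^B$ with $|B|$ a prime power shows that this is sharp. Thus a single prime costs only a polynomial factor. For the lower bound in Corollary \ref{cor: growth}, we construct one transitive action in which many primes each impose a cost of nearly this size.

\subsection{Related work}
Alon and Lovett \cite{AL13} studied uniformity for general group actions. They showed that small uniform distributions exist if arbitrary real weights are allowed, in which case there is no divisibility obstruction. M\"uller and Nagy \cite{MN11} used divisibility to rule out sharply transitive sets in certain groups.

Signed designs go back to Graver and Jurkat \cite{GJ73} and Wilson \cite{W73}. The classical way to remove the signs is to add copies of all of $B$, which gives a multiset of size at least $|B|$. For block designs with fixed block size, Keevash \cite{Kee14} obtained far more precise existence results than ours.

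Konyagin's argument was developed by Breuillard and Varj\'u \cite{BV19}, on whose treatment \cite{HPX23} builds. The Fourier inversion and Gaussian approximation in Section \ref{sec: llt} follow \cite{KLP17}. That paper also combines symmetry with a pigeonhole count, in order to pass from average to pointwise bounds on a frequency. What we add is the passage to $V_k$, the control of $c(V_k)$, and the constructions in Sections \ref{sec: signed}--\ref{sec: examples}. For elementary abelian $2$-groups, Proposition \ref{prop: divisibility} is a form of the granularity of sparse Fourier spectra \cite{GOSSW11}. We are not aware of an earlier proof of the general case.

\subsection{Outline}
Section \ref{sec: prelim} defines $V_k$ and lists the results we quote. Proposition \ref{prop: divisibility} is proved in Section \ref{sec: divisibility}. Section \ref{sec: konyagin} contains the Fourier bound, and Section \ref{sec: llt} derives the local limit theorem from it. Section \ref{sec: signed} constructs signed designs for all transitive groups. The main theorems and their corollaries are proved in Section \ref{sec: main}, and Section \ref{sec: examples} shows that two features of our results are necessary.

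\section{Preliminaries}\label{sec: prelim}

\subsection{Notation}
The letters $C$ and $c$ denote positive absolute constants whose values may vary, and all implied constants are absolute. We put $e(x)=e^{2\pi ix}$ and let $\|x\|_\T$ be the distance from $x$ to $\Z$. For real functions on $B$ we write
\[
\langle t,f\rangle=\sum_bt(b)f(b),\qquad\|t\|_1=\sum_b|t(b)|,\qquad\|f\|_2=\big(\overline{f^2}\big)^{1/2}.
\]
Note that only the last of these is normalized. The group acts by $(gf)(b)=f(g^{-1}b)$. For a subspace $W\subseteq\Q^B$, we let $W_\R$ be its real span and put $W_\Z=W\cap\Z^B$. Volumes in $W_\R$ are taken with respect to $\|\cdot\|_2$.

\subsection{Assumptions on parameters}
We keep $G$, $B$, $V$ and $d$ as in Section \ref{sec: designs}. A \emph{relation} is a vector $\gamma\in\Z^B$ orthogonal to $V$, and its \emph{length} is $\|\gamma\|_1$. Fix a large absolute constant $k_0$.

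\begin{definition}
The \emph{closure} $V_k$ is the space of $f\in\Q^B$ orthogonal to all relations of length at most $k$. An integer $k\geq k_0$ is \emph{admissible} if every $k$-element subset of $B$ supports a nonzero relation with values in $\{0,\pm1\}$.
\end{definition}

The space $V_k$ is invariant and contains $V$, so a design for $V_k$ is a design for $V$. The decoding hypothesis says that $V_{c_3}=V$.

\subsection{Simple groups}\label{sec: simple}
For a nonabelian finite simple group $S$, let $\delta(S)\geq2$ be the least degree of a nontrivial complex representation. We use the following facts.
\begin{itemize}
\item[(F1)] If $S$ is not alternating, then $\log|S|\leq C(\log\delta(S))^2$. This follows from the classification and the bounds of Landazuri and Seitz \cite{LS74}. Also $\delta(A_m)\geq m-2$.
\item[(F2)] Let $m\geq10$ and $1\leq s\leq m/2$. A subgroup of $A_m$ whose index is less than both $\binom ms$ and $\frac12\binom m{\lfloor m/2\rfloor}$ contains the pointwise stabilizer in $A_m$ of a set of fewer than $s$ points \cite[Theorem 5.2A]{DM96}.
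\item[(F3)] The element $J=\sum_{i<m}(i\ m)$ of $\Z S_m$ is diagonalizable on the irreducible representation indexed by a partition $\lambda$. Its eigenvalues there are the contents (column minus row) of the removable boxes of $\lambda$; see \cite{OV96}. By Young's rule, only partitions with $\lambda_1\geq m-s$ occur in the permutation module on $s$-tuples of distinct points.
\end{itemize}

\subsection{Shifted primes}
The lower bound uses the estimate behind the running time of the Adleman--Pomerance--Rumely primality test.

\begin{theorem}[\cite{APR83}]\label{thm: APR}
For every large $D$ there is a positive integer $M\leq D^{C\log\log D}$ such that the product of the primes $p$ with $p-1\mid M$ exceeds $e^D$.
\end{theorem}

\section{A divisibility bound in terms of dimension}\label{sec: divisibility}
Fix a prime $p$. For a finite abelian $p$-group $U$, put $\ell(U)=\log_p|U|$ and
\[
\Psi(U)=\ell(U)+(p-1)\sum_{i\geq1}p^{i-1}\ell(p^iU).
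\]
Then $\Psi$ is additive on direct sums and does not increase on passing to a subgroup. Moreover $\Psi(\Z/p^a)=(p^a-1)/(p-1)$.

\begin{lemma}\label{lem: norm}
Let a finite $p$-group $P$ act on $U$ by automorphisms, and let $\nu_P=\sum_{g\in P}g$. Then $|P|\,\Psi(\nu_PU)\leq\Psi(U)$.
\end{lemma}

\begin{proof}
If $Z$ is a central subgroup of order $p$, then $P/Z$ acts on $\nu_ZU$ and $\nu_PU=\nu_{P/Z}\nu_ZU$. By induction we may therefore assume that $P=\langle g\rangle$ has order $p$.

Write $\nu=\nu_P$ and $\pi=g-1$. The binomial theorem gives $\nu=\pi^{p-1}+pu$ with $u\in1+\pi\Z[\pi]$. Since $\pi\nu=0$, we get $\pi^p=-pu\pi$. Hence $\pi$ is nilpotent on $U$, the operator $u$ is invertible, and $\pi^pU=p\pi U$. Define
\[
a_i=\ell(p^i\nu U),\qquad h_i=\ell(p^iU\cap\ker\pi),\qquad w_i=\ell(p^i\pi U).
\]
Then $\ell(p^iU)=h_i+w_i$ and $a_0\leq h_0$. We claim that
\begin{equation}\label{eq: step}
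(p-1)a_i\leq(p-1)h_{i+1}+w_i-w_{i+1}.
\end{equation}

After replacing $U$ by $p^iU$, we may take $i=0$. The group $\nu U\cap pU$ lies in $\ker\pi$, so $\ell(\nu U\cap pU)\leq h_1$. The quotient of $\nu U$ by this group is
\[
(\nu U+pU)/pU=(\pi^{p-1}U+pU)/pU,
\]
which is a quotient of $\pi^{p-1}U/\pi^pU$. Multiplication by $\pi$ maps each of the groups $\pi^jU/\pi^{j+1}U$ onto the next. Therefore
\[
(p-1)\,\ell(\pi^{p-1}U/\pi^pU)\leq\ell(\pi U/\pi^pU)=w_0-w_1,
\]
which proves \eqref{eq: step}.

Multiplying \eqref{eq: step} by $p^i$ and summing, we find
\begin{align*}
p\Psi(\nu U)&=a_0+(p-1)\sum_{i\geq0}p^ia_i\\
&\leq h_0+(p-1)\sum_{i\geq1}p^{i-1}h_i+w_0+(p-1)\sum_{i\geq1}p^{i-1}w_i=\Psi(U).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: divisibility}]
Let $r=\dim W$ and $z\in W_\Z$. It suffices to show that the $p$-part of the denominator of $\overline z$ is at most $r$. Let $P$ be a Sylow $p$-subgroup of $G$, and put $y=\nu_Pz$. If $y=0$, then $\overline z=0$. Otherwise, let $p^v$ be the largest power of $p$ dividing every value of $y$.

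For $m>v$, the class of $y$ in $U=W_\Z/p^mW_\Z\cong(\Z/p^m)^r$ lies in $\nu_PU$ and has order $p^{m-v}$. Lemma \ref{lem: norm} gives
\[
|P|(p^{m-v}-1)\leq r(p^m-1).
\]
Letting $m\to\infty$, we obtain $|P|p^{-v}\leq r$. By transitivity, $\sum_{g\in G}gz$ is the constant function $|G|\overline z$. It is also a sum of translates of $y$, so $p^v$ divides the integer $|G|\overline z$. As $|P|$ is the $p$-part of $|G|$, the result follows.
\end{proof}

\section{Konyagin's argument for group actions}\label{sec: konyagin}
Let $0<\rho<1$, and let $(\xi_b)_{b\in B}$ be independent $\{0,1\}$-valued random variables of mean $\rho$. Put $\sigma^2=\rho(1-\rho)|B|$ and
\[
F(\theta)=\prod_{b\in B}\E\,e\big((\xi_b-\rho)\theta(b)\big),\qquad\theta\in\R^B.
\]
The following dichotomy is our counterpart of \cite[Theorem 4.1]{HPX23}.

\begin{theorem}\label{thm: fourier}
Let $k$ be admissible, and put $W=V_k$. For every $\theta\in W_\R$, either
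\[
|F(\theta)|\leq\exp(-8\sigma^2/k^4),
\]
or there is $z\in W_\Z$ with $\|\theta-z\|_2<k^{-2}$.
\end{theorem}

\subsection{Short relations}
We first check that small admissible integers exist.

\begin{lemma}\label{lem: pigeonhole}
Every integer $k\geq Cd^2\log2d$ is admissible. If $V$ is spanned by functions with values in $\{0,\pm1\}$, then every integer $k\geq Cd\log2d$ is admissible.
\end{lemma}

\begin{proof}
For $A\subseteq B$, let $\phi(A)$ be the functional $f\mapsto\sum_{b\in A}f(b)$ on $V$. If $A\neq A'$ and $\phi(A)=\phi(A')$, then $1_A-1_{A'}$ is a nonzero relation. So it is enough to show that $\phi$ takes fewer than $2^k$ values on sets of size at most $k$. In the second case it takes at most $(2k+1)^d$ values, which suffices.

In general, let $\tau$ be the representation of $G$ on $V$, and let $\mathcal A$ be the rational span of $\tau(G)$. Fix $b_0\in B$ and choose $g_b$ with $g_bb=b_0$. Then $\phi(A)(f)=(af)(b_0)$, where $a=\sum_{b\in A}\tau(g_b)$.

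Since $\tau$ preserves $\langle\cdot,\cdot\rangle$, the algebra $\mathcal A$ is closed under adjoints, and so the trace pairing on it is nondegenerate. Choose a basis $\tau(h_1),\dots,\tau(h_s)$ of $\mathcal A$, where $s\leq d^2$. Then $a$ is determined by the numbers $\Tr(a\tau(h_i))$. The character of $\tau$ takes integer values in $[-d,d]$, so these numbers are integers in $[-kd,kd]$. Hence $\phi$ takes at most $(2kd+1)^{d^2}<2^k$ values.
\end{proof}

For the rest of this section, $k$ is admissible and $W=V_k$.

\begin{lemma}\label{lem: span}
There are a set $B_0\subseteq B$ with $|B_0|<k$ and coefficients $\kappa(b,x)\in\{0,\pm1\}$, with $\kappa(b,x)=1_{b=x}$ for $b\in B_0$, such that
\begin{equation}\label{eq: span}
f(b)=\sum_{x\in B_0}\kappa(b,x)f(x)\qquad(f\in W_\R,\ b\in B).
\end{equation}
Consequently $\dim W<k$, and for all $f\in W_\R$ and $b\in B$,
\begin{equation}\label{eq: pointwise}
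|f(b)|\leq k\|f\|_2,\qquad\|f(b)\|_\T\leq k\Big(\frac1{|B|}\sum_{x\in B}\|f(x)\|_\T^2\Big)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Take $B_0$ maximal among the sets which support no nonzero relation with values in $\{0,\pm1\}$. Admissibility gives $|B_0|<k$. For $b\notin B_0$, the set $B_0\cup\{b\}$ supports such a relation, and the relation must involve $b$. Its length is at most $k$, so it is orthogonal to $W$. This proves \eqref{eq: span}, and hence the bound on the dimension.

For $g\in G$, apply \eqref{eq: span} to $g^{-1}f$ at the point $g^{-1}b$. This gives
\[
f(b)=\sum_{x\in B_0}\kappa(g^{-1}b,x)f(gx).
\]
Use the triangle inequality for $|\cdot|$ or for $\|\cdot\|_\T$, and average over $g$. Each point $gx$ is uniformly distributed on $B$, so \eqref{eq: pointwise} follows from the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}\label{lem: covolume}
The covolume $\Delta$ of $W_\Z$ in $W_\R$ is at most $k^{2k}$.
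\end{lemma}

\begin{proof}
Define $E:\R^{B_0}\to\R^B$ by $(Eu)(b)=\sum_x\kappa(b,x)u(x)$. Restriction to $B_0$ is a left inverse of $E$, so $Eu$ is integer-valued exactly when $u$ is. Let $K$ be the span of the vectors $E^{\mathsf T}\gamma$, where $\gamma$ ranges over relations of length at most $k$. By \eqref{eq: span}, we have $W_\Z=E(\Z^{B_0}\cap K^\perp)$.

Each $E^{\mathsf T}\gamma$ is an integer vector of Euclidean length at most $k^{3/2}$. By Hadamard's inequality, $\Z^{B_0}\cap K$ has covolume at most $k^{3k/2}$ in $K$. The lattice $\Z^{B_0}\cap K^\perp$ has the same covolume in $K^\perp$, as is the case for any rational subspace $K$. Finally, $\|Eu\|_2$ is at most $k^{1/2}$ times the Euclidean length of $u$, so $E$ multiplies this covolume by at most $k^{k/2}$.
\end{proof}

\subsection{Bounds on Fourier coefficients}
\begin{proof}[Proof of Theorem \ref{thm: fourier}]
Since $1-\cos2\pi x\geq8\|x\|_\T^2$, we have
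\[
|1-\rho+\rho e(x)|^2=1-2\rho(1-\rho)(1-\cos2\pi x)\leq\exp\big(-16\rho(1-\rho)\|x\|_\T^2\big).
\]
Let $z\in\Z^B$ be obtained by rounding each value of $\theta$ to a nearest integer. Taking the product over $B$ gives
\[
|F(\theta)|\leq\exp(-8\sigma^2\|\theta-z\|_2^2).
\]
So the first alternative holds unless $\|\theta-z\|_2<k^{-2}$.

In that case \eqref{eq: pointwise} gives $|\theta(b)-z(b)|<1/k$ for every $b$. If $\gamma$ is a relation of length at most $k$, then $\langle\gamma,z\rangle=\langle\gamma,z-\theta\rangle$ is an integer of absolute value less than $1$, and so it vanishes. Thus $z\in W_\Z$.
\end{proof}

\section{A local limit theorem for the closure}\label{sec: llt}

\begin{proposition}\label{prop: llt}
Let $k$ be admissible, and put $W=V_k$ and $r=\dim W$. Let $N$ be a multiple of $c(W)$ with $\min(N,|B|-N)\geq2k^6$, and take $\rho=N/|B|$. Then $\sigma\geq k^3$, and $T=\{b:\xi_b=1\}$ is a design of size $N$ for $W$ with probability
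\[
\big(1+O(k^{5/2}/\sigma)\big)\,\Delta^{-1}(2\pi\sigma^2)^{-r/2}.
\]
\end{proposition}

\begin{proof}
First, $\sigma^2=N(|B|-N)/|B|\geq k^6$. The functional
\[
L_T(\theta)=\sum_{b\in T}\theta(b)-N\overline\theta
\]
takes integer values on $W_\Z$, because $c(W)\mid N$. Since $W$ contains the constants, $L_T$ vanishes on $W$ exactly when $T$ is a design of size $N$. Also $F(\theta)=\E\,e(L_T(\theta))$. By orthogonality of characters, the probability in question is
\[
\Delta^{-1}\int_{W_\R/W_\Z}F(\theta)\,d\theta.
\]
Put $\Gamma(\theta)=\exp(-2\pi^2\sigma^2\|\theta\|_2^2)$ and $I=\int_{W_\R}\Gamma=(2\pi\sigma^2)^{-r/2}$. Let $\mathcal B$ be the ball $\|\theta\|_2<k^{-2}$ in $W_\R$. By \eqref{eq: pointwise}, functions in $\mathcal B$ are pointwise smaller than $1/k$ in absolute value. Hence $\mathcal B$ embeds in the torus $W_\R/W_\Z$.

We first integrate over $\mathcal B$. As $\E|\xi_b-\rho|^3\leq\rho(1-\rho)$, Taylor's theorem gives
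\[
\log\E\,e((\xi_b-\rho)x)=-2\pi^2\rho(1-\rho)x^2+O\big(\rho(1-\rho)|x|^3\big)\qquad(|x|\leq1/k_0).
\]
Summing over $b$ and using \eqref{eq: pointwise}, we get $F=\Gamma e^\eta$ on $\mathcal B$, where
\[
|\eta(\theta)|\leq Ck\sigma^2\|\theta\|_2^3\leq C\sigma^2\|\theta\|_2^2/k.
\]
Since $|e^\eta-1|\leq|\eta|e^{|\eta|}$, it follows that
\[
\int_{\mathcal B}|F-\Gamma|\leq Ck\sigma^2\int_{W_\R}\|\theta\|_2^3\,e^{-(2\pi^2-C/k)\sigma^2\|\theta\|_2^2}\,d\theta=O\Big(\frac{kr^{3/2}}\sigma\Big)I.
\]
Here we used $r<k$, which ensures that replacing $2\pi^2$ by $2\pi^2-C/k$ changes the Gaussian integral by a bounded factor. By Markov's inequality, the integral of $\Gamma$ outside $\mathcal B$ is $O(k^4r/\sigma^2)I$. Altogether,
\[
\int_{\mathcal B}F=\big(1+O(k^{5/2}/\sigma)\big)I.
\]

By Theorem \ref{thm: fourier}, the rest of the torus contributes at most $\Delta\exp(-8\sigma^2/k^4)$ in absolute value. From $\sigma\geq k^3$ we get $\sigma^2/k^4\geq k\sigma^{1/3}$ and $k^2\leq\sigma^{2/3}$. By Lemma \ref{lem: covolume}, the ratio of this contribution to $I$ is at most
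\[
k^{2k}(2\pi\sigma^2)^{k/2}e^{-8k\sigma^{1/3}}\leq\big(3\sigma^{5/3}e^{-8\sigma^{1/3}}\big)^k\leq1/\sigma,
\]
provided $k_0$ is large.
\end{proof}

\section{Signed designs for permutation groups}\label{sec: signed}
We regard integer-valued functions on a finite group $H$ as elements of $\Z H$. Then $\eps$ is multiplicative and $\|\cdot\|_1$ is submultiplicative. Say that $t\in\Z H$ \emph{averages} a complex representation of $H$ if $\eps(t)\neq0$ and $t$ annihilates every nontrivial irreducible constituent. Equivalently, $t/\eps(t)$ acts as the projection $|H|^{-1}\sum_{h\in H}h$.

If $G$ is transitive on $X$, then $t\in\Z G$ averages $\C X$ exactly when it is a signed design for the span of the functions $g\mapsto1_{gx=y}$.

\begin{proposition}\label{prop: signed}
For every transitive action of $G$ on a set $X$ of $n$ points, some $t\in\Z G$ averages $\C X$ and satisfies $\log\|t\|_1\leq C(\log n)^2$.
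\end{proposition}

We build $t$ from simple groups, one normal subgroup at a time.

\begin{lemma}\label{lem: simple}
Let a nonabelian simple group $S$ act nontrivially on $X$, with all orbits of size at most $b$. Then some $t\in\Z S$ averages $\C X$ and satisfies $\log\|t\|_1\leq C\log b\log\delta(S)$.
\end{lemma}

\begin{proof}
The action is nontrivial, so $\delta(S)<b$. If $S$ is not alternating, then by (F1) we can take $t$ to be the sum of all elements of $S$. Let $S=A_m$, and put $s=\lceil\log_2b\rceil$. The same choice of $t$ works if $m<\max(4s,10)$, since $\log|S|\leq m\log m$ and $\log m\leq C\log\delta(S)$.

Suppose that $m\geq\max(4s,10)$. Then
\[
\binom ms\geq4^s>b,\qquad\frac12\binom m{\lfloor m/2\rfloor}\geq\frac{2^m}{2m+2}>2^{m/4}\geq b.
\]
By (F2), each orbit of $S$ is a quotient of the set of $s$-tuples of distinct points. It is therefore enough to average the permutation module on these tuples.

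Put $\mathcal C=\{0,\dots,s\}\cup\{m-1-s,\dots,m-2\}$ and
\[
t=\prod_{a\in\mathcal C}(J^2-a^2),
\]
with $J$ as in (F3). Then $t\in\Z A_m$ and $\|t\|_1\leq(2m^2)^{2s+1}$. Also $\eps(t)\neq0$, because $\eps(J)=m-1\notin\mathcal C$. If $m-s\leq\lambda_1<m$, then the absolute value of the content of each removable box of $\lambda$ belongs to $\mathcal C$. By (F3), $t$ annihilates the orthogonal complement of the constants in the permutation module, as required.
\end{proof}

\begin{lemma}\label{lem: normal}
Let $G$ act faithfully and transitively on a set $X$ of $n\geq 2$ points. Let $K$ be a minimal normal subgroup, and let $b\geq2$ be the common size of its orbits. Then some $t\in\Z K$ averages $\C X$ and satisfies $\log\|t\|_1\leq C\log b\log n$.
\end{lemma}

\begin{proof}
Suppose first that $K$ is an elementary abelian $p$-group, so that $p\leq n$. Let $u$ be least with $p^u\geq n$. Fewer than $n$ nontrivial characters of $K$ occur in $\C X$. Each of them is trivial on $u$ independent uniform elements of $K$ with probability $p^{-u}$. Hence there is a subgroup of order at most $p^u\leq n^2$ on which none of them is trivial, and we take $t$ to be the sum of its elements.

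Otherwise $K=S^{(1)}\times\dots\times S^{(m)}$, where the factors are nonabelian simple groups conjugate in $G$. Since $2^m\leq n!$, we have $m\leq n^2$. Let $\delta=\delta(S^{(1)})$. Apply Lemma \ref{lem: simple} to $S^{(1)}$ and conjugate the result. This gives elements $t_i\in\Z S^{(i)}$ which average $\C X$, all with the same norm and with the same total $a=\eps(t_i)$.

An irreducible constituent of $\C X$ as a $K$-module has dimension at most $b$, and it is a tensor product of irreducible representations of the $S^{(i)}$. The number $j$ of nontrivial tensor factors is thus at most $h=\lfloor\log b/\log\delta\rfloor$. On this constituent $t_i$ acts as $a$ if the $i$th factor is trivial, and as $0$ otherwise. Hence $y=\sum_i(a-t_i)$ acts on it as the scalar $aj$. It follows that
\[
t=\prod_{j=1}^h(aj-y)
\]
annihilates every nontrivial constituent, while $\eps(t)=a^hh!\neq0$. Each factor has norm at most $(h+2m)\|t_1\|_1\leq3n^2\|t_1\|_1$. Therefore
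\[
\log\|t\|_1\leq h\big(\log(3n^2)+C\log b\log\delta\big)=O(\log b\log n).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: signed}]
We use induction on $n$, with the constant $C$ of Lemma \ref{lem: normal}. For $n=1$ take $t=1$. For $n\geq2$ we may assume that the action is faithful, since an element of the group ring of a quotient lifts without changing its norm.

Take $K$, $b$ and $t_K\in\Z K$ from Lemma \ref{lem: normal}. Then $t_K/\eps(t_K)$ projects $\C X$ onto its $K$-fixed subspace. This subspace is the permutation module of $G$ on the $n/b$ orbits of $K$. By induction it is averaged by some $t'\in\Z G$ with $\log\|t'\|_1\leq C(\log(n/b))^2$. The product $t=t't_K$ averages $\C X$, and
\[
\log\|t\|_1\leq C\log n\log(n/b)+C\log n\log b=C(\log n)^2.\qedhere
\]
\end{proof}

\section{Proof of main results}\label{sec: main}

\subsection{Statements of main results}
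The first theorem shows that, up to a polynomial loss, the only obstruction to a small design is a divisibility condition coming from the closure.

\begin{theorem}\label{thm: existence}
Let $G$ act transitively on $B$, let $V\subseteq\Q^B$ be an invariant subspace containing the constants, and let $k$ be admissible.
\begin{enumerate}
\item If $c(V_k)\mid N$ and $\min(N,|B|-N)\geq2k^6$, then $V$ has a design of size $N$.
\item In all cases, $V$ has a design of size at most $4k^6+2c(V_k)$.
\item If $t$ is a signed design for $V$ with $\|t\|_1\leq k/2$, then $c(V_k)\mid\eps(t)$.
\end{enumerate}
\end{theorem}

The second theorem shows that divisibility conditions at different primes can accumulate.

\begin{theorem}\label{thm: construction}
Let $M\geq1$, and let $Q>1$ be a product of distinct primes $p$ with $p-1\mid M$. Let $j\geq1$ and $m=2^j-1$. There is a transitive action on at most $(4M)^mQ^j$ points for which the size of every uniform set is divisible by $Q^m$.
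\end{theorem}

\subsection{Proofs of the theorems}
\begin{proof}[Proof of Theorem \ref{thm: existence}]
The relative error in Proposition \ref{prop: llt} is $O(k^{-1/2})$. So the probability there is positive once $k_0$ is large, which proves (1).

For (2), let $N$ be the least multiple of $c(V_k)$ with $N\geq2k^6$. If $|B|\geq2N$, apply (1). Otherwise $B$ itself is a design of size less than $2N\leq4k^6+2c(V_k)$.

For (3), note that $gt$ is a signed design with the same total as $t$, for every $g\in G$. Hence $t-gt$ is a relation of length at most $k$. If $z\in V_k$ is integer-valued, then $\langle t,z\rangle=\langle gt,z\rangle$. Averaging over $g$ shows that $\eps(t)\overline z=\langle t,z\rangle\in\Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: construction}]
Let $R=\Z/Q\Z$. Choose a unit of $R$ which is a primitive root modulo every prime $p\mid Q$, and let $U$ be the group it generates. Then $|U|\leq M$, and $U$ maps onto each $\F_p^\times$. Let $H$ be the group of $m\times m$ monomial matrices with nonzero entries in $U$. Let $G=R^m\rtimes H$ be the group of affine maps
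\[
g(v)=h_gv+v_g\qquad(h_g\in H,\ v_g\in R^m).
\]

Consider matrices over $R$ with $m$ columns and with rows indexed by $0,\dots,j-1$. Let $Y$ be the set of those in which each column has exactly one nonzero entry, this entry lies in $U$, and row $i$ has exactly $2^i$ nonzero entries. Let $X$ be the set of affine maps $v\mapsto yv+a$ from $R^m$ to $R^j$, with $y\in Y$ and $a\in R^j$.

The group $G$ acts on $X$ by $g\cdot x=x\circ g^{-1}$. This action is transitive, because $H$ is transitive on $Y$ and each $y\in Y$ maps $R^m$ onto $R^j$. The multinomial theorem with weights $2^{i-j}$, whose sum is less than $1$, gives
\[
\binom m{1,2,\dots,2^{j-1}}\leq2^{\sum_{i<j}(j-i)2^i}\leq4^m.
\]
Hence $|X|\leq(4M)^mQ^j$.

Let $T$ be uniform, and choose $g\in T$ uniformly at random. The set $T^{-1}$ is also uniform, so for each $y\in Y$ the map $y\circ g$ is uniformly distributed on $X$. In particular, its constant term $yv_g$ is uniformly distributed on $R^j$.

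Fix a prime $p\mid Q$ and a nonzero $w\in\F_p^m$. Write the size of the support of $w$ in binary, as $\sum_{i\in I}2^i$ with $\emptyset\neq I\subseteq\{0,\dots,j-1\}$. Distribute the columns in the support among the rows in $I$, and give them entries of $U$ which lift the coordinates of $w$. Distribute the remaining columns among the remaining rows, with entries $1$. This produces $y\in Y$ whose rows indexed by $I$ sum to $w$ modulo $p$. Hence $w\cdot v_g$ is uniformly distributed in $\F_p$.

All nontrivial Fourier coefficients of the law of $v_g\bmod p$ therefore vanish, so this law is uniform on $\F_p^m$. It follows that $p^m$ divides $|T|$, for every $p\mid Q$.
\end{proof}

The same conclusion holds for the permutation group induced by $G$ on $X$, since a uniform set there lifts to a uniform set of the same size in $G$.

\subsection{Proofs of the corollaries}
\begin{proof}[Proof of Corollary \ref{cor: general}]
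For (1) we may assume that $|B|>1$. Take $k=\lceil Cd^2\log2d\rceil$ as in Lemma \ref{lem: pigeonhole}. The integer $c(V_k)$ divides $|B|$. By Proposition \ref{prop: divisibility} and Lemma \ref{lem: span}, every prime power dividing it is less than $k$. Hence $c(V_k)\leq k^{\omega(|B|)}$, and Theorem \ref{thm: existence}(2) applies.

For (2), increase $k$ to $2\|t\|_1$ if it is smaller than this. Theorem \ref{thm: existence}(3) gives $c(V_k)\leq|\eps(t)|\leq k$, and we conclude as before.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: few primes}]
Take $B=G$, and let $V$ be spanned by the functions $g\mapsto1_{gx=y}$. Then $d\leq n^2$, and Lemma \ref{lem: pigeonhole} supplies an admissible $k=O(n^2\log n)$. The argument just given yields
\[
\mu(G,X)\leq4k^6+2k^{\omega(|G|)}\leq n^{C\omega(|G|)}.
\]
A subgroup of index coprime to $n$ is transitive, and its uniform subsets are uniform in $G$. If $n$ is a power of $p$, apply the displayed bound to a Sylow $p$-subgroup. If $G$ is solvable, apply it to a Hall subgroup for the set of primes dividing $n$.
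\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: growth}]
The upper bound follows from Proposition \ref{prop: signed} and Corollary \ref{cor: general}(2).

For the lower bound, put $D=\log n/(\log\log n)^{3/2}$ and take $M$ from Theorem \ref{thm: APR}. Multiply distinct primes $p$ with $p-1\mid M$ until the product $Q$ first exceeds $e^D$. Then $Q\leq(M+1)e^D\leq e^{2D}$. Choose $m=2^j-1$ with $D\leq m\leq2D+1$. The action in Theorem \ref{thm: construction} satisfies
\begin{equation}\label{eq: sizes}
\log|X|=O(D\log D\log\log D),\qquad\log\mu(G,X)\geq m\log Q\geq D^2.
\end{equation}
The first bound is $o(\log n)$, so $|X|\leq n$ for large $n$. The second is then the required estimate.
\end{proof}

\section{Examples}\label{sec: examples}

\subsection{The closure is needed}
Let $Q_1,Q_2>1$ be coprime squarefree integers, and let $B=G=\Z/Q_1\Z\times\Z/Q_2\Z$. Let $V$ be spanned by the constants and the functions
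\[
(x,y)\mapsto f_1(x\bmod p)f_2(y\bmod q),
\]
where $p\mid Q_1$ and $q\mid Q_2$ are primes and $f_1,f_2$ have mean zero. This space is spanned by functions with values in $\{0,\pm1\}$. Both coordinate subgroups are designs, so $c(V)$ divides $Q_1$ and $Q_2$. Thus $c(V)=1$.

Suppose that $T$ is a design with $|T|<Q_2$. Fix $p\mid Q_1$ and put $\alpha=\sum_{(x,y)\in T}e(x/p)$. For $q\mid Q_2$, the function $e(x/p)(q1_{q\mid y}-1)$ lies in $V\otimes\C$ and has mean zero. Summing it over $T$ shows that $\alpha/q$ is an algebraic integer. Hence $\alpha/Q_2$ is an algebraic integer all of whose conjugates have modulus less than $1$, and so $\alpha=0$. This forces $p$ to divide $|T|$.

Every design therefore has size at least $\min(Q_1,Q_2)$. If the primes up to a large number $L$ are assigned alternately to $Q_1$ and $Q_2$, then this is at least $e^{cL}$, while $d\leq L^4$.

\subsection{Dependence on the number of primes}
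The group in \eqref{eq: sizes} has order $Q^m|U|^mm!$. By Chebyshev's estimates, $w=\omega(|G|)$ has order of magnitude $D/\log D$. Thus \eqref{eq: sizes} gives
\[
\mu(G,X)\geq|X|^{cw/\log\log w}.
\]
So the exponent $C\omega(|G|)$ in Corollary \ref{cor: few primes} is optimal up to a factor of $\log\log\omega(|G|)$.

\end{document}
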